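\documentclass{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\alg}{\overline{\operatorname{Alg}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cmax}{C^*_{\max}}
\newcommand{\tri}[3]{\begin{bmatrix} #1 & #2 \\ 0 & #3 \end{bmatrix}}

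\begin{document}

\title[Uniqueness of free product decompositions]{Uniqueness of free product decompositions and its application to multivariable C$^*$-dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a unital operator algebra has no selfadjoint elements other than scalars, then any two of its free product decompositions have a common refinement, given by the intersections of their factors. Hence such an algebra has at most one decomposition into freely indecomposable subalgebras, and every completely isometric automorphism permutes these subalgebras. The hypothesis is also necessary: refinement fails in every other nontrivial free product.

A version with amalgamation over a C$^*$-algebra is proven as well. It is used to classify, up to isometric isomorphism, the semicrossed products of arbitrary unital C$^*$-algebras by finitely many unital endomorphisms.
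\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide when a non-selfadjoint operator algebra can be written as a free product in two essentially different ways. It will be shown that for a nontrivial free product this happens exactly when the algebra contains a non-scalar selfadjoint element.

The free product $*_i \cA_i$ of unital operator algebras, amalgamated over the identity, goes back to Blecher and Paulsen \cite{BP}. A representation of it is a family of unrelated representations of the $\cA_i$ on one Hilbert space. Popescu \cite{Pop} studied the case where the factors are noncommutative disc algebras $\fA_n$, the universal algebras of row contractions. Ramsey \cite{Ram} then showed that a completely isometric automorphism of $\fA_{n_1} * \cdots * \fA_{n_m}$ permutes the factors. His proof passes to the character space, a product of balls, and applies theorems of Rudin, Ligocka and Tsyganov on biholomorphisms of product domains. For other algebras the character space need not see the factors.

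\begin{example}\label{Ex:intro}
The algebras $A(\mb D^2) * A(\mb D)$ and $A(\mb D) * A(\mb D) * A(\mb D)$ both have the closed tridisc as their character space, and nothing in the tridisc records which two coordinates belong together in the first algebra. Worse, one factor without characters leaves the whole free product without characters.
\end{example}

The {\bf diagonal} of an operator algebra $\cA$ is $\Delta(\cA) = \cA \cap \cA^*$, and $\cA$ is {\bf antisymmetric} if $\Delta(\cA) = \mb C$. Our main result, Theorem \ref{Thm:main}, says that if $\cA$ is antisymmetric and $\cA = *_{i \in I} \cA_i = *_{j \in J} \cB_j$, then
\[
\cA_i = *_{j \in J} (\cA_i \cap \cB_j) \qquad \text{and} \qquad \cB_j = *_{i \in I} (\cA_i \cap \cB_j).
\]
Nothing else is assumed about the algebras or the index sets. In particular, two decompositions into freely indecomposable factors consist of the very same subalgebras. The indecomposable algebras include the $\fA_n$ and all commutative antisymmetric algebras other than $\mb C$. We also obtain a cancellation theorem, and a Grushko decomposition for a large class of finitely generated algebras.

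This may be compared with the Kurosh isomorphism theorem for groups, and with its analogues for von Neumann algebras due to Ozawa \cite{Oz}, Ioana, Peterson and Popa \cite{IPP}, and Houdayer and Ueda \cite{HU}. There the factors are determined only up to conjugacy, and in the von Neumann case they must satisfy hypotheses that include nonamenability. Our conclusion has the form of the strict refinement property of Chang, J\'onsson and Tarski \cite{CJT}. Its closest relatives are the theorems of Cartan \cite{Car} and Urata \cite{Ura} on products of bounded domains and of hyperbolic spaces.

The proof follows the analogy with complex geometry, with all representations in place of characters. Section 2 treats $2 \times 2$ upper triangular representations as tangent vectors. Such representations were central to the work of Davidson and Katsoulis \cite{DK}, and they appear in \cite{Ram} too. A free product decomposition splits each tangent space as an $\ell^\infty$ direct sum, and any two such splittings commute. Section 3 shows that the representations of an antisymmetric algebra form a connected space in a suitable sense. In Section 4 this lets us integrate the infinitesimal statement, after which Boca's theorem produces the elements of $\cA_i \cap \cB_j$. These sections allow amalgamation over a C$^*$-algebra. Section 5 draws the consequences for antisymmetric algebras.

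The last section concerns dynamics. Given unital $*$-endomorphisms $\alpha_1, \dots, \alpha_n$ of a unital C$^*$-algebra $D$, the {\bf semicrossed product} $D \times_\alpha \mb F_n^+$ is the universal operator algebra generated by $D$ and contractions $s_i$ with $d s_i = s_i \alpha_i(d)$. Requiring $[s_1 \cdots s_n]$ to be a contraction gives the {\bf tensor algebra}. For commutative $D$, Davidson and Katsoulis \cite{DK} showed that either algebra determines the system up to piecewise conjugacy. The converse fails for semicrossed products \cite{DK} and, by work of Bilich \cite{Bil}, for tensor algebras. Katsoulis and Ramsey \cite{KR} classified the tensor algebras for arbitrary $D$. Semicrossed products were classified by Kakariadis and Katsoulis \cite{KK} for automorphisms of an algebra with trivial center, and by Ramsey \cite{Ram} for commutative $D$, where the invariant is partition conjugacy. Section 6 defines partition conjugacy for all unital systems and proves that it is a complete invariant.

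\section{Tangent vectors of free products}

All operator algebras and their subalgebras are norm closed and unital, with a common unit. Homomorphisms and representations are unital and completely contractive, and isomorphisms are completely isometric unless we say otherwise. We write $\alg$ for the closed algebra generated. The maximal C$^*$-cover $\cmax(\cA)$ is the C$^*$-algebra generated by $\cA$ to which every representation of $\cA$ extends. The diagonal is spanned by the contractions of $\cA$ that have contractive inverses in $\cA$. So it does not depend on the cover, and every homomorphism restricts to a $*$-homomorphism on it. See \cite{BLM} for these facts. Throughout, $D$ is a C$^*$-subalgebra of $\cA$.

\begin{definition}
Let $D \subseteq \cA_i \subseteq \cA$, $i \in I$, be subalgebras that generate $\cA$. We say that $\cA$ is the {\bf free product} of the $\cA_i$ over $D$, and write $\cA = *_D \cA_i$, if all representations of the $\cA_i$ on one Hilbert space that agree on $D$ have a common extension to a representation of $\cA$. When $D = \mb C$ it is dropped from the notation.
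\end{definition}

The same extension property then holds for homomorphisms into any operator algebra. Any family of operator algebras containing $D$ has such a free product, unique up to isomorphism \cite{BP, DFK}. Directly from the definition, factors may be grouped together, or replaced by free product decompositions of themselves.

The following consequence of the Hahn--Banach theorem is well known.

\begin{lemma}\label{Lem:HB}
Let $\cN$ be a subalgebra of a C$^*$-algebra $\fB$ and let $b \in \fB$. If, in every representation of $\fB$, each subspace invariant for $\cN$ is invariant for $b$, then $b \in \cN$. In particular, $a \in \cA$ lies in $\Delta(\cA)$ if and only if, in every representation of $\cA$, it commutes with the projection onto each invariant subspace.
\end{lemma}
\begin{proof}
A bounded functional that vanishes on $\cN$ has the form $\langle \pi(\cdot)\xi, \eta\rangle$. The subspace $\overline{\pi(\cN)\xi}$ is invariant for $\cN$, contains $\xi$ and is orthogonal to $\eta$. Hence the functional vanishes at $b$. For the last statement take $\cN = \cA$, $\fB = \cmax(\cA)$ and $b = a^*$.
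\end{proof}

For the rest of this section fix two decompositions
\[
\cA = \cA_1 *_D \cA_2 = \cB_1 *_D \cB_2.
\]
If $\pi$ and $\sigma$ are representations of $\cA$ on one space that agree on $D$, let $P(\pi,\sigma)$ be the representation equal to $\pi$ on $\cA_1$ and to $\sigma$ on $\cA_2$. Define $Q(\pi,\sigma)$ in the same way from $\cB_1$ and $\cB_2$.

Note that $\cA_1 \cap \cA_2 = D$. Indeed, if $a$ is in the intersection and $u$ is a unitary commuting with $\pi(D)$, then evaluating $P(\pi, u\pi u^*)$ at $a$ gives $\pi(a) = u\pi(a)u^*$, and Lemma \ref{Lem:HB} applies with $\cN = D$.

\begin{definition}
For representations $\pi$ and $\rho$ of $\cA$ on $H$ and $K$, let $T(\pi,\rho)$ be the set of linear maps $\delta : \cA \to B(K,H)$ for which
\[
\tri{\pi}{\delta}{\rho}
\]
is a representation. The {\bf tangent space} $\cT(\pi,\rho)$ is the linear span of $T(\pi,\rho)$.
\end{definition}

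The set $T(\pi,\rho)$ is convex, bounded and closed under pointwise limits. It is invariant under scalars of modulus one, as one sees by conjugating with a diagonal unitary. Thus it is the closed unit ball of a norm $|\cdot|$ on $\cT(\pi,\rho)$. Every tangent vector is a bounded derivation, so it is determined by its values on generators. It vanishes on $D$, since invariant subspaces of a C$^*$-algebra are reducing.

An {\bf M-projection} on a normed space is a linear idempotent $P$ such that $|x| = \max\{|Px|, |x - Px|\}$ for all $x$. Given $\delta_1, \delta_2 \in T(\pi,\rho)$, freeness provides an element of $T(\pi,\rho)$ that equals $\delta_1$ on $\cA_1$ and $\delta_2$ on $\cA_2$. Therefore the rule
\[
P\delta = \delta \ \text{ on } \cA_1, \qquad P\delta = 0 \ \text{ on } \cA_2
\]
defines an M-projection on $\cT(\pi,\rho)$. The second decomposition gives an M-projection $Q$, whose kernel consists of the tangent vectors that vanish on $\cB_1$. The next lemma is classical, see \cite[Chapter I]{HWW}, and we include a short proof.

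\begin{lemma}\label{Lem:M}
Any two M-projections $P$ and $Q$ on a normed space commute. If $\|P - Q\| < 1$ then $P = Q$.
\end{lemma}
\begin{proof}
Let $Px = 0$ and $|x| \le 1$, and put $y = PQx$. If $Pw = w$ and $|w| \le 1$, then $|x + w| \le 1$. Hence
\[
|y + w| \le |Qx + w| = |Q(x+w) + (1-Q)w| \le 1.
\]
Starting from $w = 0$ we get $|ny| \le 1$ for all $n$, so $y = 0$. Thus $PQ(1-P) = 0$. Likewise $(1-P)QP = 0$, and so $PQ = QP$. The last claim follows from $(P-Q)^3 = P - Q$.
\end{proof}

We also need to compare tangent spaces at different points.

\begin{proposition}\label{Prop:transport}
Let $\pi, \pi'$ be representations on $H$ that agree on $\cA_1$, and let $\rho, \rho'$ be representations on $K$ that agree on $\cA_1$. Suppose that $\delta \in T(\pi,\rho)$ and $\delta' \in T(\pi',\rho')$ agree on $\cA_1$, that $\delta$ vanishes on $\cB_1$, and that $\delta'$ vanishes on $\cA_2$. Then $\delta'$ vanishes on $\cB_1$.
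\end{proposition}
\begin{proof}
Let $\cT_1$ be the range of $P$ in $\cT(\pi \oplus \pi', \rho \oplus \rho')$. By Lemma \ref{Lem:M}, $Q$ restricts to an M-projection on $\cT_1$.

Scalar $2 \times 2$ matrices commute with $(\pi \oplus \pi')(\cA_1)$ and with $(\rho \oplus \rho')(\cA_1)$. Let $u, v \in M_2$ be unitary and let $\gamma$ be in the unit ball of $\cT_1$. On $\cA_1$, conjugating the triangular representation by $u \oplus v^*$ replaces $\gamma$ with $u\gamma(\cdot)v$ and leaves the diagonal alone. By freeness there is an element $u \cdot \gamma \cdot v$ of the unit ball of $\cT_1$ that equals $u\gamma(\cdot)v$ on $\cA_1$. This gives an action of $U(2) \times U(2)$ by isometries. It extends linearly to an $M_2$-bimodule structure on $\cT_1$, so it is continuous in operator norm.

The conjugates of $Q$ under this connected group form a continuous family of M-projections. By Lemma \ref{Lem:M} the family is constant, so $Q$ is a bimodule map on $\cT_1$.

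Now $QP\delta = PQ\delta = 0$. Hence $\gamma = P\delta \oplus 0 \in \cT_1$ vanishes on $\cB_1$, that is, $Q\gamma = 0$. Since $e_{21} \cdot \gamma \cdot e_{12} = 0 \oplus \delta'$, we conclude that $Q(0 \oplus \delta') = 0$.
\end{proof}

\section{Connectedness}

A holomorphic function with zero derivative is constant only if its domain is connected. By Lemma \ref{Lem:HB}, the elements killed by all tangent vectors are those of the diagonal. We need the corresponding statement for functions that also depend on parameters.

\begin{definition}
The algebra $\cA$ is {\bf connected} over $D$ if $\Delta(\cA *_D C) = C$ for every C$^*$-algebra $C \supseteq D$.
\end{definition}

This is easy to check in the presence of a gauge action. Call $\cA$ {\bf graded} over $D$ if it has a point-norm continuous action $\gamma$ of $\mb T$ by automorphisms whose Fourier projections $\Phi_k(a) = \int_{\mb T} \gamma_z(a) \bar z^k \, dz$ satisfy $\Phi_0(\cA) = D$ and $\Phi_k = 0$ for $k < 0$. By Fej\'er's theorem each $a$ is the limit of the Ces\`aro means of $\sum_k \Phi_k(a)$. In particular, $\Phi_0$ is a homomorphism.

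\begin{proposition}\label{Prop:graded}
If $\cA$ is graded over $D$, then it is connected over $D$ and there is a conditional expectation of $\cmax(\cA)$ onto $D$.
\end{proposition}
\begin{proof}
Extend $\gamma$ to $\cA *_D C$ so that it fixes $C$. Checking on products of homogeneous elements shows that $\cA *_D C$ is graded over $C$. If $f$ is in its diagonal, then $\Phi_k(f) = \Phi_{-k}(f^*)^* = 0$ for $k > 0$, and so $f = \Phi_0(f) \in C$. The expectation is the $*$-homomorphism that extends $\Phi_0$.
\end{proof}

The rest of this section shows that over $\mb C$ no grading is needed. Fix an antisymmetric algebra $\cA$, a C$^*$-algebra $C$ and an element $f \in \Delta(\cA * C)$. Write $f(\pi,\rho)$ for the image of $f$ under the representation given by $\pi$ on $\cA$ and $\rho$ on $C$. Since $f$ is a norm limit of sums of words, $f(\pi,\rho)$ is jointly continuous in $\pi$ and $\rho$ for pointwise strong convergence.

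For representations $\pi, \pi'$ of $\cA$ on $H$, write $\pi \sim \pi'$ if
\[
f(\pi \oplus \pi_0, \rho) = f(\pi' \oplus \pi_0, \rho)
\]
for every representation $\pi_0$ of $\cA$, on any space $K$, and every representation $\rho$ of $C$ on $H \oplus K$. We allow $K = 0$. This is an equivalence relation. It is preserved by simultaneous unitary conjugation, by finite direct sums and by pointwise strong limits. Our goal is to show that it has only one class on each $H$. We will use that $\cA$ and $C$ have representations on every Hilbert space of sufficiently large dimension.

\begin{lemma}\label{Lem:relation}
The relation $\sim$ has the following properties.
\begin{enumerate}
\item If $\pi, \pi'$ act on $H$, $\pi_1, \pi_1'$ act on $H_1$, and $\pi \oplus \pi_1 \sim \pi' \oplus \pi_1'$, then $\pi \sim \pi'$.
\item If $p$ is the projection onto an invariant subspace of $\pi$, then $e^{itp} \pi e^{-itp} \sim \pi$ for all real $t$.
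\item If $\pi_\lambda \sim \pi$ for all $\lambda$ and $\cU$ is an ultrafilter on the index set, then the ultraproduct $(\pi_\lambda)_\cU$ and the ultrapower $\pi^\cU$ satisfy $(\pi_\lambda)_\cU \sim \pi^\cU$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $\pi_0$ and $\rho$ as in the definition, choose a large space $K'$, a representation $\pi_0'$ of $\cA$ on $K'$ and a representation $\rho'$ of $C$ on $H_1 \oplus K'$. Apply the hypothesis to $\pi_0 \oplus \pi_0'$ and $\rho \oplus \rho'$, and restrict to $H \oplus K$.

(2) Write $\pi$ in triangular form with respect to $p$, and for $|z| \le 1$ let $\pi_z$ be the representation obtained by multiplying the corner by $z$. The function $z \mapsto f(\pi_z \oplus \pi_0, \rho)$ is a uniform limit of polynomials in $z$. So is its adjoint, because $f^* \in \cA * C$. Hence it is constant on the closed disc. Finally, $\pi_z = e^{itp} \pi e^{-itp}$ for $z = e^{it}$.

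(3) Let $\pi_0$ act on $K$ and let $\rho$ act on $L = H^\cU \oplus K$. Put $K_1 = K \oplus L' \oplus K_2$, where $L'$ is a copy of $L$ and $K_2$ is large. Choose a representation $\pi_1$ of $\cA$ on $K_1$ with $\pi_0$ as its summand on $K$. Choose a representation $\rho_1$ of $C$ on $H \oplus K_1$ with a copy of $\rho$ as its summand on $L'$.

For any unitaries $u_\lambda$ on $H \oplus K_1$, apply the relation $\pi_\lambda \sim \pi$ to $\pi_1$ and $u_\lambda \rho_1 u_\lambda^*$. Passing to the ultraproduct gives
\[
f\big((\pi_\lambda)_\cU \oplus \pi_1^\cU, \, u \rho_1^\cU u^*\big) = f\big(\pi^\cU \oplus \pi_1^\cU, \, u \rho_1^\cU u^*\big)
\]
for $u = (u_\lambda)_\cU$. Unitaries of this form can carry any finite orthonormal family to any other of the same size, so they are strongly dense in the unitary group of $H^\cU \oplus K_1^\cU$. The identity therefore holds for all unitaries $u$.

Regard $K$ and $L'$ as subspaces of $K_1^\cU$ by means of constant families, and take for $u$ the unitary that interchanges the orthogonal subspaces $L$ and $L'$. Then $L$ reduces all the representations above, and $u \rho_1^\cU u^*$ restricts to $\rho$ on it. Restricting the identity to $L$ completes the proof.
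\end{proof}

For a representation $\pi$ on $H$ define
\[
\fg(\pi) = \{ h = h^* \in B(H) : e^{ith} \pi e^{-ith} \sim \pi \text{ for all } t \in \mb R \}, \qquad \fm(\pi) = \fg(\pi) + i\fg(\pi).
\]
Put $\fB = \cmax(\cA)$, and write $\hat\pi$ for the normal extension of $\pi$ to $\fB^{**}$.

\begin{lemma}\label{Lem:W}
There is a von Neumann subalgebra $W \subseteq \fB^{**}$ such that $\fm(\sigma) = \hat\sigma(W)'$ for every representation $\sigma$. Moreover, $W \cap \fB = \mb C$.
\end{lemma}
\begin{proof}
The unitaries $u$ with $u\pi u^* \sim \pi$ form a strongly closed subgroup of the unitary group. By the Lie product and commutator formulas, $\fm(\pi)$ is a complex Lie algebra. Its selfadjoint part $\fg(\pi)$ is closed under bounded strong limits, and it clearly contains the selfadjoint part of $\pi(\fB)'$. Lemma \ref{Lem:relation}(1) gives
\begin{equation}\label{Eq:sum}
x \oplus y \in \fm(\pi \oplus \sigma) \iff x \in \fm(\pi) \text{ and } y \in \fm(\sigma).
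\end{equation}

Let $x, y \in \fm(\pi)$. Then $\fm(\pi \oplus \pi \oplus \pi)$ contains $x \otimes e_{11}$, $y \otimes e_{22}$ and all $1 \otimes e_{kl}$. Taking brackets, it contains in turn
\[
x \otimes e_{12}, \quad y \otimes e_{23}, \quad xy \otimes e_{13}, \quad xy \otimes (e_{11} - e_{33}).
\]
By \eqref{Eq:sum}, $xy \in \fm(\pi)$. Kaplansky's density theorem now shows that $\fm(\pi)$ is a von Neumann algebra.

Let $\pi$ be the universal representation of $\fB$, identify $\fB^{**}$ with $\pi(\fB)''$, and put $W = \fm(\pi)' \subseteq \fB^{**}$. For any $\sigma$, the commutant of $\fm(\pi \oplus \sigma)$ lies in $(\pi \oplus \sigma)(\fB)''$. So it equals $\{ w \oplus \hat\sigma(w) : w \in W_\sigma \}$ for some $W_\sigma \subseteq \fB^{**}$. By \eqref{Eq:sum} the two diagonal corners of $\fm(\pi \oplus \sigma)$ are $\fm(\pi)$ and $\fm(\sigma)$. The commutant of a corner is the restriction of the commutant. Hence $W_\sigma = W$ and $\fm(\sigma)' = \hat\sigma(W)$.

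By Lemma \ref{Lem:relation}(2), an element $b \in W \cap \fB$ commutes with every invariant projection in every representation of $\cA$. Lemma \ref{Lem:HB} puts both $b$ and $b^*$ in $\cA$, so $b$ is a scalar.
\end{proof}

A subalgebra of $\fB^{**}$ can be very large and still meet $\fB$ in the scalars. The ultraproducts rule this out for $W$.

\begin{theorem}\label{Thm:connected}
Every antisymmetric operator algebra is connected over $\mb C$.
\end{theorem}
\begin{proof}
Let $Z \subseteq \fB^*$ be the preannihilator of $W$. We claim that $Z$ is weak$^*$ closed. It is selfadjoint, so by the Krein--Smulian theorem it suffices to consider a bounded net of hermitian functionals $\omega_\lambda \in Z$ with weak$^*$ limit $\omega$.

By the Jordan decomposition there are bounded nets of vectors in the universal representation $\pi$ with
\[
\omega_\lambda = \langle \pi(\cdot)\xi_\lambda, \xi_\lambda\rangle - \langle \pi(\cdot)\eta_\lambda, \eta_\lambda\rangle.
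\]
The two vector functionals agree on $W$. Hence $w\xi_\lambda \mapsto w\eta_\lambda$ defines a partial isometry $v_\lambda \in W' = \fm(\pi)$ with $v_\lambda \xi_\lambda = \eta_\lambda$ and $v_\lambda^* \eta_\lambda = \xi_\lambda$.

Take an ultrafilter $\cU$ that refines the order filter, put $\sigma = \pi^\cU$, and let $v, \xi, \eta$ be the ultraproducts of these nets. Lemma \ref{Lem:relation}(3), applied to the unitary groups generated by the real and imaginary parts of $v_\lambda$, shows that $v \in \fm(\sigma) = \hat\sigma(W)'$. So for $w \in W$,
\[
\langle \hat\sigma(w)\eta, \eta\rangle = \langle \hat\sigma(w) v\xi, \eta\rangle = \langle \hat\sigma(w)\xi, v^*\eta\rangle = \langle \hat\sigma(w)\xi, \xi\rangle.
\]
Since $\omega = \langle \sigma(\cdot)\xi, \xi\rangle - \langle \sigma(\cdot)\eta, \eta\rangle$, we get $\omega \in Z$. This proves the claim.

The elements of $\fB$ killed by $Z$ are those of $W \cap \fB = \mb C$. Therefore $Z = \{\omega : \omega(1) = 0\}$ and $W = \mb C$. So $\fm(\sigma)$ consists of all operators, and every representation is related by $\sim$ to each of its unitary conjugates. In particular $\pi \oplus \pi' \sim \pi' \oplus \pi$ for any two representations on the same space, and Lemma \ref{Lem:relation}(1) gives $\pi \sim \pi'$.

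Thus $f(\pi,\rho)$ does not depend on $\pi$. Replacing $\pi$ by $u\pi u^*$ shows that $f(\pi,\rho)$ commutes with every unitary $u \in \rho(C)'$. By Lemma \ref{Lem:HB}, $f \in C$.
\end{proof}

\begin{corollary}\label{Cor:antisym}
A free product $\cA = *_{i \in I} \cA_i$ of antisymmetric algebras is antisymmetric.
\end{corollary}
\begin{proof}
Let $f \in \Delta(\cA)$. Fix $i$, and let $C$ be the maximal C$^*$-cover of the algebra generated by the other factors. The image of $f$ in $\cA_i * C$ lies in $C$, so $\pi(f)$ does not change when $\pi$ is altered on $\cA_i$ alone. The same is then true for finitely many factors. Since $f$ can be approximated by elements that involve only finitely many factors, $\pi(f) = \pi'(f)$ for all representations on the same space. Taking $\pi' = u\pi u^*$ shows that $f$ is a scalar.
\end{proof}

\section{The refinement theorem}

We can now integrate Proposition \ref{Prop:transport}.

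\begin{proposition}\label{Prop:compatible}
Suppose that $\cA = \cA_1 *_D \cA_2 = \cB_1 *_D \cB_2$ is connected over $D$. Then the restriction of $P(\pi,\sigma)$ to $\cB_1$ depends only on the restrictions of $\pi$ and $\sigma$ to $\cB_1$.
\end{proposition}
\begin{proof}
Let $C$ be the full free product over $D$ of two copies of $\cmax(\cA)$. A representation of $\cA *_D C$ is a triple $(\pi, \pi_0, \sigma)$ of representations of $\cA$ that agree on $D$, where the last two come from $C$. By freeness there is a homomorphism $F : \cA \to \cA *_D C$ whose composition with any such triple is
\[
P(Q(\pi_0, \pi), \sigma).
\]

Let $b \in \cB_1$. We claim that $F(b)$ is in the diagonal. With respect to an invariant subspace of $\cA *_D C$, the representation $\pi$ is upper triangular, while $\pi_0$ and $\sigma$ are block diagonal. So $\tau = Q(\pi_0,\pi)$ is upper triangular, with a corner $\delta$ that vanishes on $\cB_1$. The representation $P(\tau,\sigma)$ is upper triangular too. It agrees with $\tau$ on $\cA_1$, and its corner $\delta'$ vanishes on $\cA_2$. Proposition \ref{Prop:transport} gives $\delta'(b) = 0$, and the claim follows from Lemma \ref{Lem:HB}.

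By connectedness $F(b) \in C$, so $P(Q(\pi_0,\pi),\sigma)(b)$ does not depend on $\pi$. If $\pi$ and $\pi_0$ agree on $\cB_1$, then $Q(\pi_0,\pi) = \pi$, while $Q(\pi_0,\pi_0) = \pi_0$. Hence $P(\pi,\sigma)(b) = P(\pi_0,\sigma)(b)$. Interchanging $\cA_1$ and $\cA_2$ gives the same conclusion in the second variable.
\end{proof}

It remains to turn this statement about representations into one about subalgebras. The tool is {\bf Boca's theorem} \cite{Boca}, see also \cite{DKak}, which we recall.

Let $\fB_k$ be C$^*$-algebras with conditional expectations $\varepsilon_k$ onto a common subalgebra $D$. A {\bf reduced word} in the full free product $*_D \fB_k$ is a product $x_1 \cdots x_n$ with $x_p \in \ker \varepsilon_{k_p}$ and $k_p \ne k_{p+1}$. Suppose that $\Lambda_k$ are unital completely positive maps from the $\fB_k$ into one C$^*$-algebra, and that they restrict to the same $*$-homomorphism on $D$. Then there is a unital completely positive map $*\Lambda_k$ on $*_D \fB_k$ that extends every $\Lambda_k$ and satisfies
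\[
(*\Lambda_k)(x_1 \cdots x_n) = \Lambda_{k_1}(x_1) \cdots \Lambda_{k_n}(x_n)
\]
on reduced words. Note that if $D \subseteq \cN_k \subseteq \fB_k$ are subalgebras, then the algebra they generate is spanned by $D$ and the reduced words with letters in the $\cN_k$.

In the next two results, $\fB = \cmax(\cA)$ and $\varepsilon$ is a conditional expectation of $\fB$ onto $D$. The first is a form of the known embedding theorem for free products \cite{DFK, DKak}.

\begin{lemma}\label{Lem:subfree}
If $\cA = *_D \cB_j$ and $D \subseteq \cN_j \subseteq \cB_j$ are subalgebras, then $\alg(\bigcup_j \cN_j) = *_D \cN_j$.
\end{lemma}
\begin{proof}
Let $\nu_j$ be representations of the $\cN_j$ on $H$ that agree on $D$. By Arveson's theorem they extend to unital completely positive maps $\Lambda_j : \fB \to B(H)$. Let $\kappa$ be the homomorphism from $\cA$ into a free product of copies of $\fB$ over $D$ that sends $\cB_j$ to the $j$th copy. The map $(*\Lambda_j) \circ \kappa$ is completely contractive. On $D$ and on reduced words in the $\cN_j$ it agrees with the algebraic free product of the $\nu_j$. So it is multiplicative on $\alg(\bigcup_j \cN_j)$ and extends each $\nu_j$.
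\end{proof}

\begin{theorem}\label{Thm:refinement}
Suppose that $\cA$ is connected over $D$ and that there is a conditional expectation of $\cmax(\cA)$ onto $D$. If $(\cA_i)_{i \in I}$ and $(\cB_j)_{j \in J}$ are free product decompositions of $\cA$ over $D$, then each $\cA_i$ is the free product over $D$ of the algebras $\cA_i \cap \cB_j$, $j \in J$. Likewise, each $\cB_j$ is the free product over $D$ of the algebras $\cA_i \cap \cB_j$, $i \in I$.
\end{theorem}
\begin{proof}
Fix $i$ and put $\cN_j = \cA_i \cap \cB_j$. By Lemma \ref{Lem:subfree} and symmetry, it suffices to show that the $\cN_j$ generate $\cA_i$.

Let $C$ be a second copy of $\fB$, let $\fF = \fB *_D C$ be the full free product, and let $\iota, \iota' : \fB \to \fF$ be the two embeddings. For a subalgebra $D \subseteq \cN \subseteq \cA$ write
\[
\widetilde\cN = \alg(\iota(\cN) \cup C).
\]
Let $P$ refer to the decomposition of $\cA$ into $\cA_i$ and the algebra generated by the other $\cA_k$, and put $r = P(\iota,\iota') : \cA \to \fF$. We first show that
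\begin{equation}\label{Eq:range}
r(\cB_j) \subseteq \widetilde{\cA_i} \cap \widetilde{\cB_j} \qquad (j \in J).
\end{equation}
The whole range of $r$ lies in $\widetilde{\cA_i}$. Let $\iota_j$ be the homomorphism equal to $\iota$ on $\cB_j$ and to $\iota'$ on the other $\cB_l$. By Proposition \ref{Prop:compatible}, $r$ agrees with $P(\iota_j,\iota')$ on $\cB_j$. Both $\iota_j$ and $\iota'$ take values in $\widetilde{\cB_j}$, so $P(\iota_j,\iota')$ does as well. This proves \eqref{Eq:range}.

Next, let $\Gamma = \id * \varepsilon : \fF \to \fB$ be the map from Boca's theorem. It satisfies $\Gamma \circ \iota = \id$ and kills every reduced word that has a letter from $C$. Hence $\Gamma(\widetilde\cN) = \cN$ for every $\cN$ as above. Extend $r$ to a $*$-homomorphism on $\fB$. Then $\Lambda = \Gamma \circ r$ is a unital completely positive map on $\fB$ that fixes $\cA_i$ pointwise, and $\Lambda(\cB_j) \subseteq \cN_j$ by \eqref{Eq:range}.

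Apply Boca's theorem once more, to form $\Psi = (\iota \circ \Lambda) * \id_C : \fF \to \fF$. The formula on reduced words shows that $\Psi$ fixes $\widetilde{\cA_i}$ pointwise and maps $\widetilde{\cB_j}$ into $\widetilde{\cN_j}$. Together with \eqref{Eq:range}, this gives
\[
r(\cB_j) = \Psi(r(\cB_j)) \subseteq \widetilde{\cN_j}.
\]

Finally, let $\cN = \alg(\bigcup_j \cN_j)$. Since $r$ is multiplicative and the $\cB_j$ generate $\cA$, we have $r(\cA) \subseteq \widetilde\cN$. For $a \in \cA_i$ it follows that $a = \Gamma(r(a)) \in \cN$.
\end{proof}

\begin{corollary}\label{Cor:complement}
Under the same hypotheses, $\cA = \cA_1 *_D \cA_2 = \cA_1 *_D \cB_2$ implies $\cA_2 = \cB_2$.
\end{corollary}
\begin{proof}
The algebra $\cA_2$ is generated by $\cA_2 \cap \cA_1 = D$ and $\cA_2 \cap \cB_2$. So $\cA_2 \subseteq \cB_2$, and the reverse inclusion follows by symmetry.
\end{proof}

We do not know whether the expectation is needed in Theorem \ref{Thm:refinement}. For general $D$, however, connectedness cannot be weakened to $\Delta(\cA) = D$.

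\begin{example}
Let $D = C[0,1]$ and $\cA_2 = D + Dx \subseteq C([0,1], M_2)$, where $x(t) = e_{11} + te_{12}$. Then $\Delta(\cA_2) = D$. Let $\cA_1$ be the universal algebra generated by $D$ and a contraction $s$ with $ds = sd = d(0)s$, and put $\cA = \cA_1 *_D \cA_2$. Using the action $s \mapsto zs$ as in Proposition \ref{Prop:graded}, we get $\Delta(\cA) = \Delta(\cA_2) = D$. Sending $s$ to $0$ and then taking the $(1,1)$ entry gives a homomorphism of $\cA$ onto $D$, and hence an expectation.

In any representation, $s$ is supported on the subspace where $D$ acts by evaluation at $0$. This subspace reduces $\cA$. On it the idempotent $x$ has norm at most $1$, so $u = 2x - 1$ is unitary there. Thus $s \mapsto usu$ defines an automorphism $\theta$ of order two that fixes $\cA_2$, and $\cA = \theta(\cA_1) *_D \cA_2$. But $\cA_1$ is commutative, while $usu$ does not commute with $s$, as one sees by evaluating $\cA_2$ at $0$ and sending $s$ to $(e_{11} + e_{12})/2$. So $\theta(\cA_1) \ne \cA_1$.
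\end{example}

\section{Automorphisms of free products}

We now return to $D = \mb C$. Call a free product {\bf nontrivial} if at least two of its factors differ from $\mb C$. An algebra other than $\mb C$ is {\bf indecomposable} if it is not a nontrivial free product. Below we use the standard fact that only scalars commute with the whole unitary orbit of a non-scalar operator.

\begin{theorem}\label{Thm:main}
If $\cA$ is antisymmetric and $\cA = *_{i \in I} \cA_i = *_{j \in J} \cB_j$, then for all $i$ and $j$,
\[
\cA_i = *_{j \in J} (\cA_i \cap \cB_j) \qquad \text{and} \qquad \cB_j = *_{i \in I} (\cA_i \cap \cB_j).
\]
Conversely, a nontrivial free product that is not antisymmetric has two decompositions for which this fails.
\end{theorem}
\begin{proof}
Any state is a conditional expectation onto $\mb C$, so the first statement follows from Theorems \ref{Thm:connected} and \ref{Thm:refinement}.

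For the converse, write $\cA = \cA_1 * \cA_2$ with $\cA_1, \cA_2 \ne \mb C$. By Corollary \ref{Cor:antisym} we may assume that $\Delta(\cA_1)$ contains a non-scalar unitary $u$. Conjugating by $u$ gives $\cA = \cA_1 * u\cA_2 u^*$. If the conclusion held for these two decompositions, then $\cA_2 \subseteq u\cA_2 u^*$, because $\cA_2 \cap \cA_1 = \mb C$.

Let $b \in \cA_2$ be non-scalar, and let $\pi$ be the direct sum of two copies of a faithful representation of $\cA$. Evaluating $P(v\pi v^*, \pi)$ at $u^*bu \in \cA_2$ shows that $x^*\pi(b)x$ is the same for all $x$ in the unitary orbit of $\pi(u)$. So $\pi(b)$ commutes with $xy^*$ for all $x, y$ in that orbit. These products form a unitarily invariant set. It contains a non-scalar operator: take $x = \pi(u)$, and obtain $y$ by conjugating only one of the two summands. Hence $b$ is a scalar, a contradiction.
\end{proof}

\begin{corollary}\label{Cor:unique}
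Let $\cA_i$, $i \in I$, and $\cB_j$, $j \in J$, be indecomposable antisymmetric algebras. For every isomorphism $\theta : *_i \cA_i \to *_j \cB_j$ there is a bijection $\tau : I \to J$ such that $\theta(\cA_i) = \cB_{\tau(i)}$. In particular, the automorphisms of $*_i \cA_i$ are exactly the free products of isomorphisms $\cA_i \to \cA_{\tau(i)}$, where $\tau$ is a permutation of $I$.
\end{corollary}
\begin{proof}
Identify the two algebras by $\theta$. They are antisymmetric by Corollary \ref{Cor:antisym}. By Theorem \ref{Thm:main} and indecomposability, each $\cA_i$ lies in some $\cB_j$, and each $\cB_j$ lies in some $\cA_k$. Distinct factors of one decomposition meet in $\mb C$, so these inclusions are equalities.
\end{proof}

\begin{corollary}\label{Cor:cancel}
Let $\cA$ be a free product of finitely many indecomposable antisymmetric algebras, and let $\cB, \cB'$ be arbitrary antisymmetric algebras. If $\cA * \cB \cong \cA * \cB'$, then $\cB \cong \cB'$.
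\end{corollary}
\begin{proof}
By induction we may assume that $\cA$ is indecomposable. We then have one antisymmetric algebra written as $\cA * \cB = \cA' * \cB'$, with $\cA' \cong \cA$. If $\cA \cap \cA' \ne \mb C$, then $\cA = \cA'$ by Theorem \ref{Thm:main}, and $\cB = \cB'$ by Corollary \ref{Cor:complement}. Otherwise $\cA \subseteq \cB'$ and $\cA' \subseteq \cB$, so that
\[
\cB = \cA' * (\cB \cap \cB') \cong \cA * (\cB \cap \cB') = \cB'. \qedhere
\]
\end{proof}

\begin{example}
Antisymmetry matters here as well. Let $v_1, v_2$ generate the Cuntz algebra $\cO_2$. The formulas $t \mapsto [tv_1 \ \, tv_2]$ and $[s_1 \ \, s_2] \mapsto s_1v_1^* + s_2v_2^*$ are mutually inverse bijections between contractions and row contractions. Hence $\cO_2 * \fA_1 \cong \cO_2 * \fA_2$, although $\fA_1$ is commutative and $\fA_2$ is not.
\end{example}

The next proposition supplies indecomposable algebras. Its second part is an analogue of Grushko's decomposition for groups, and it applies to every finitely generated algebra that is graded over $\mb C$.

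\begin{proposition}\label{Prop:indecomposable}
Let $\cA \ne \mb C$ be an operator algebra.
\begin{enumerate}
\item If $\cA$ is commutative, then it is indecomposable.
\item Suppose that $\cA$ is generated by $g$ elements and has a character $\chi$ whose kernel $\mathcal I$ satisfies $\bigcap_k \overline{\mathcal I^k} = 0$. Then $\cA$ is the free product of a unique family of indecomposable subalgebras, and there are at most $g$ of them.
\item The noncommutative disc algebras $\fA_n$ are indecomposable.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Suppose that $\cA = \cA_1 * \cA_2$, with $a \in \cA_1$ and $b \in \cA_2$ non-scalar, and let $\pi$ be faithful. Evaluating $P(\pi, u\pi u^*)$ at $ab - ba$ shows that $\pi(a)$ commutes with the unitary orbit of $\pi(b)$, which is impossible.

(2) The C$^*$-algebra $\Delta(\cA) \cap \mathcal I$ equals its own square, so it is zero. Thus $\cA$ is antisymmetric, and uniqueness follows from Corollary \ref{Cor:unique}.

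Let $\cA_i \ne \mb C$ be a factor in some decomposition and put $\mathcal I_i = \mathcal I \cap \cA_i$. The hypothesis forces $\overline{\mathcal I_i^2} \ne \mathcal I_i$, so $\cA_i$ has a nonzero bounded point derivation at $\chi$. Compose it with the homomorphism $\cA \to \cA_i$ that is the identity on $\cA_i$ and $\chi$ on the other factors. The result is a point derivation of $\cA$ that vanishes on the other factors. Different factors give linearly independent derivations, and the space of bounded point derivations at $\chi$ has dimension at most $g$. So no decomposition has more than $g$ factors different from $\mb C$. One with the largest number of such factors consists of indecomposable algebras.

(3) The algebra $\fA_n$ is graded over $\mb C$, so (2) applies with $\chi = \Phi_0$. A point derivation at $\chi$ is determined by its values on the $n$ generators, and it lies in $T(\chi,\chi)$ exactly when these values have Euclidean norm at most $1$. By the proof of (2), a nontrivial decomposition would give an M-projection other than $0$ and $1$ on a Hilbert space. Strict convexity rules this out.
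\end{proof}

Part (3) and Corollary \ref{Cor:unique} recover Ramsey's theorem that the factors of $*_i \fA_{n_i}$ are permuted. By part (1), the same holds for free products of antisymmetric uniform algebras. For instance, the automorphisms of the first algebra in Example \ref{Ex:intro} are just the pairs of automorphisms of $A(\mb D^2)$ and $A(\mb D)$.

\section{Partition conjugacy}

We treat semicrossed products and tensor algebras together. A {\bf system} $(D,\alpha)$ consists of a unital C$^*$-algebra $D$ and unital $*$-homomorphisms $\alpha_i : D \to M_{k_i}(D)$, $1 \le i \le n$. Let $\cA(D,\alpha)$ be the universal operator algebra generated by $D$ and the entries of row contractions $s_i$, of length $k_i$, subject to
\[
d s_i = s_i \alpha_i(d) \qquad (d \in D).
\]
When every $k_i = 1$ this is $D \times_\alpha \mb F_n^+$. When $n = 1$ and $\alpha_1$ is diagonal it is a tensor algebra.

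Let $\cA_i$ be the subalgebra generated by $D$ and the entries of $s_i$. The universal property gives $\cA(D,\alpha) = *_D \cA_i$. The action $s_i \mapsto zs_i$ makes the algebra graded over $D$. So its diagonal is $D$ and Theorem \ref{Thm:refinement} applies.

\begin{definition}\label{Def:partition}
Let $(D,\alpha)$ be as above, and let $(D,\beta)$ be a system with $\beta_j : D \to M_{l_j}(D)$, $1 \le j \le m$. They are {\bf partition equivalent} if there are partial isometries $u_{ji} \in M_{l_j,k_i}(D)$ such that
\begin{enumerate}
\item $\beta_j(d) u_{ji} = u_{ji} \alpha_i(d)$ for all $d \in D$,
\item for each $i$, the projections $u_{ji}^* u_{ji}$ lie in the center of $\alpha_i(D)$ and sum to $1$,
\item for each $j$, the projections $u_{ji} u_{ji}^*$ lie in the center of $\beta_j(D)$ and sum to $1$.
\end{enumerate}
Systems $(D,\alpha)$ and $(D',\beta)$ are {\bf partition conjugate} if they become partition equivalent when $D'$ is identified with $D$ by some $*$-isomorphism.
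\end{definition}

Suppose that $D = C(X)$ and that the $\alpha_i$ and $\beta_j$ come from maps $\sigma_i$ and $\tau_j$ of $X$. Then $|u_{ji}|$ is the indicator of a clopen set $V_{ij}$. The conditions say that these sets partition $X$ in each index, that $\sigma_i = \tau_j$ on $V_{ij}$, and that $V_{ij}$ is a union of fibres both of $\sigma_i$ and of $\tau_j$. This is the definition in \cite{Ram}.

We write $t_j$ for the generating rows of $\cA(D,\beta)$, and $\cB_j$ for the subalgebra generated by $D$ and the entries of $t_j$.

\begin{proposition}\label{Prop:sufficient}
Partition conjugate systems have isomorphic algebras.
\end{proposition}
\begin{proof}
We may assume that the systems are partition equivalent. Fix $i$, and put $x_j = t_j u_{ji}$ and $e_j = u_{ji}^* u_{ji}$. Then $d x_j = x_j \alpha_i(d)$ and $x_j = x_j e_j$, so $x_j x_l^* = 0$ for $j \ne l$. Choose a selfadjoint $d$ with $\alpha_i(d) = e_j$. Then $d x_j = x_j$ and $d x_l = 0$ for $l \ne j$, so $x_j^* x_l = 0$ as well. Hence $\sum_j x_j$ is a row contraction, and $s_i \mapsto \sum_j t_j u_{ji}$ defines a homomorphism that fixes $D$. In the same way $t_j \mapsto \sum_i s_i u_{ji}^*$ defines a homomorphism. By (2) and (3) the two are mutually inverse.
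\end{proof}

For the converse, note that an isomorphism restricts to a $*$-isomorphism of the diagonals. So we may assume that a single algebra $\cA$ has two sets of universal generators over $D$, namely the $s_i$ and the $t_j$. Let $E_\alpha, E_\beta : \cA \to D$ be the homomorphisms that fix $D$ and kill the $s_i$ and the $t_j$ respectively. We first make these coincide. M\"obius transformations were used for this purpose, in the case of tensor algebras, by Katsoulis and Ramsey \cite{KR}.

\begin{lemma}\label{Lem:Mobius}
The generators $s_i$ can be replaced by universal generators for the same system that satisfy $E_\beta(s_i) = 0$.
\end{lemma}
\begin{proof}
Put $c = E_\beta(s_i) \in M_{1,k_i}(D)$. Then $\|c\| \le 1$ and $dc = c\alpha_i(d)$, so $cc^*$ is central in $D$.

Suppose that $\|c\| = 1$, and choose an irreducible representation $\pi$ of $D$ with $\pi(cc^*) = 1$. Let $\Phi_k$ be the Fourier projections of the action $t_j \mapsto zt_j$, so that $\Phi_0(s_i) = c$. Bessel's inequality in $\cmax(\cA)$ gives
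\[
\Phi_k(s_i) \Phi_k(s_i)^* \le 1 - cc^* \qquad (k \ge 1).
\]
Hence the representation $\pi \circ E_\alpha$ kills $\Phi_k(s_i)$ for all $k \ge 1$. By Fej\'er's theorem $\pi(c) = \pi(E_\alpha(s_i)) = 0$, a contradiction. So $\|c\| < 1$.

The transformation
\[
\mu_c(s) = (1 - cc^*)^{-1/2} (s - c) (1 - c^*s)^{-1} (1 - c^*c)^{1/2}
\]
maps row contractions to row contractions and has inverse $\mu_{-c}$, see \cite{Har}. The row $\mu_c(s_i)$ has entries in $\cA$. It satisfies the covariance relation for $\alpha_i$, because $c^*s_i$ and $c^*c$ commute with $\alpha_i(D)$. Doing this for every $i$, with $c$ and with $-c$, gives mutually inverse homomorphisms of $\cA$ that fix $D$. So the rows $\mu_c(s_i)$ are universal generators, and $E_\beta(\mu_c(s_i)) = \mu_c(c) = 0$.
\end{proof}

\begin{theorem}\label{Thm:dynamics}
The algebras $\cA(D,\alpha)$ and $\cA(D',\beta)$ are isomorphic if and only if the systems are partition conjugate. For semicrossed products, partition conjugacy is also equivalent to isometric isomorphism.
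\end{theorem}
\begin{proof}
One direction is Proposition \ref{Prop:sufficient}. A unital contractive homomorphism of a semicrossed product is a $*$-homomorphism on $D$ and sends the generators to contractions. So, as in \cite{Ram}, it is completely contractive, and the last sentence follows from the first.

For the remaining direction, use Lemma \ref{Lem:Mobius} to assume that $E_\alpha = E_\beta$. Let $\mathcal I$ be the kernel of this map, and let $\equiv$ denote entrywise congruence modulo $\overline{\mathcal I^2}$.

Represent $D$ faithfully on $K$ and fix $j$. There is a representation of $\cA$ on $K^{l_j} \oplus K$ that sends $d$ to $\beta_j(d) \oplus d$, sends the $p$th entry of $t_j$ to the inclusion of $K$ as the $p$th summand of $K^{l_j}$, and kills the other $t_l$. Its corner is a complete contraction $\partial_j : \cA \to M_{l_j,1}(D)$. This map vanishes on $D$, on $\mathcal I^2$, and on $\cB_l$ for $l \ne j$. Checking on polynomials gives $a \equiv \sum_j t_j \partial_j(a)$ for $a \in \mathcal I$, and the coefficients in such an expression are unique. The same applies to the $s_i$. We obtain contractions $u_{ji} = \partial_j(s_i)$ and $v_{ij}$ with
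\[
s_i \equiv \sum_j t_j u_{ji}, \qquad t_j \equiv \sum_i s_i v_{ij}.
\]
By uniqueness of the coefficients, the block matrices $[u_{ji}]$ and $[v_{ij}]$ are mutually inverse, and condition (1) of Definition \ref{Def:partition} holds.

Let $r_j$ be the endomorphism of $\cA$ that fixes $\cB_j$ and kills $t_l$ for $l \ne j$. By Theorem \ref{Thm:refinement}, $\cA_i$ is generated by the algebras $\cA_i \cap \cB_l$, so $r_j(\cA_i) \subseteq \cA_i$. On the other hand,
\[
r_j(s_i) \equiv t_j u_{ji} \equiv \sum_k s_k v_{kj} u_{ji}.
\]
Therefore $v_{kj} u_{ji} = 0$ for $k \ne i$. It follows that
\[
u_{ji} v_{ij} u_{ji} = \sum_k u_{jk} v_{kj} u_{ji} = u_{ji},
\]
and by symmetry $v_{ij} u_{ji} v_{ij} = v_{ij}$. Contractive idempotents are projections, so $u_{ji}$ is a partial isometry with adjoint $v_{ij}$. Thus the projections in (2) and (3) sum to $1$, and by (1) they commute with $\alpha_i(D)$ and $\beta_j(D)$ respectively.

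It remains to show that $e = u_{ji}^* u_{ji}$ belongs to $\alpha_i(D)$, since (3) then follows by symmetry. Consider the ideals
\[
J_1 = \{ d : \alpha_i(d) e = 0 \}, \qquad J_2 = \{ d : \alpha_i(d)(1 - e) = 0 \}.
\]
Suppose that $J_1 + J_2 \ne D$, and let $\pi$ be a nonzero representation of $D$ on $H$ that kills both ideals. Then $\pi$ factors through each of the C$^*$-subalgebras $\alpha_i(D)e$ and $\alpha_i(D)(1-e)$ of $M_{k_i}(D)$. Extending these two representations to $M_{k_i}(D)$ and taking a direct sum, we find a representation $\tau$ of $D$ on a space $L$ and coisometries $w_1, w_2 : L^{k_i} \to H$ such that
\[
\pi(d) w_p = w_p \tau(\alpha_i(d)), \qquad w_1 = w_1 \tau(e), \qquad w_2 = w_2 \tau(1 - e).
\]
Here $\tau$ is applied entrywise. Represent $D$ on $H \oplus L$ by $\pi \oplus \tau$. Send $t_j$ to the strictly upper triangular row with corner $w_1 \tau(u_{ji}^*)$, and for $l \ne j$ send $t_l$ to the one with corner $w_2 \tau(u_{li}^*)$. These rows are contractions and satisfy the covariance relations, so they define a representation of $\cA$. It kills $\mathcal I^2$, and hence sends $s_i$ to the row with corner $w_1 + w_2$. But $(w_1 + w_2)(w_1 + w_2)^* = 2$, which contradicts $\|s_i\| \le 1$.

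So $1 = d_1 + d_2$ with $d_p \in J_p$, and $\alpha_i(d_2) = \alpha_i(d_2) e = (1 - \alpha_i(d_1)) e = e$.
\end{proof}

\begin{corollary}
Let $\alpha_1, \dots, \alpha_n$ and $\beta_1, \dots, \beta_m$ be unital $*$-endomorphisms of $D$ and $D'$ whose ranges have no nontrivial central projections, as happens when $D$ and $D'$ are simple. Then $D \times_\alpha \mb F_n^+$ and $D' \times_\beta \mb F_m^+$ are isometrically isomorphic if and only if $n = m$ and there are a $*$-isomorphism $\gamma : D \to D'$, a permutation $\tau$ and unitaries $u_i \in D$ with
\[
\gamma^{-1} \circ \beta_{\tau(i)} \circ \gamma = u_i \alpha_i(\cdot) u_i^* \qquad (1 \le i \le n).
\]
\end{corollary}
\begin{proof}
Conditions (2) and (3) force $[u_{ji}]$ to have exactly one nonzero entry in each row and column, and that entry is unitary.
\end{proof}

In general the semicrossed product does not even remember the number of maps.

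\begin{example}
Let $D = \cO_2 \oplus \cO_2$, with Cuntz generators $v_1, v_2$. Define
\[
\alpha(x_1,x_2) = (y,y), \ \text{ where } y = v_1 x_1 v_1^* + v_2 x_2 v_2^*, \qquad \beta_j(x_1,x_2) = (x_j,x_j), \quad j = 1,2.
\]
The partial isometries $u_{j1} = (v_j^*, v_j^*)$ satisfy Definition \ref{Def:partition}. Hence $D \times_\alpha \mb F_1^+$ and $D \times_\beta \mb F_2^+$ are completely isometrically isomorphic.
\end{example}

\end{document}
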